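\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\rat}{\dashrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Genus and gonality of birational self-maps]{Genus and gonality of birational self-maps of threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Cheltsov, Duncan and Prokhorov determined the complex threefolds whose birational self-maps contract ruled surfaces over curves of unbounded genus, or of unbounded gonality. We give a short proof of their theorem. The bounds come from an inequality between two anticanonical divisors, applied to a single Sarkisov link. For a fibration into cubic surfaces, we show that every double cover of the base occurs.
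\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective complex threefold. An irreducible surface in $X$ is \emph{contracted} by a birational map if its image is a curve or a point. When $X$ is smooth, the surfaces contracted by elements of $\Bir(X)$ are birationally ruled, and one may ask which curves they are ruled over. We write $\CC(X)$ for the set of isomorphism classes of smooth projective curves $C$ such that some element of $\Bir(X)$ contracts a surface birational to $\p^1\times C$. The elements of $\Bir(X)$ have \emph{bounded genus} if the genus $g(C)$ is bounded on $\CC(X)$. They have \emph{bounded gonality} if the same holds for $\gon(C)$, the least degree of a non-constant morphism $C\to\p^1$. Recall that $\gon(C)\le g(C)+1$.

The genus of a birational map goes back to Frumkin \cite{Frumkin}. Lamy expressed it in terms of contracted surfaces and asked when it is unbounded \cite[Question~11]{Lamy}. The answer is the following theorem of Blanc, Cheltsov, Duncan and Prokhorov. As in their paper, a \emph{conic bundle} or a \emph{del Pezzo fibration of degree $d$} is a morphism whose generic fibre is a smooth conic or a del Pezzo surface of degree $d$, with no condition on the Picard rank.

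\begin{theorem}[{\cite[Theorem~1.1]{BCDP}}]\label{Thm:Main}
For a smooth projective complex threefold $X$, the elements of $\Bir(X)$ have
\begin{enumerate}
\item\label{Main1} unbounded gonality and genus, if $X$ is birational to a conic bundle;
\item\label{Main2} unbounded genus, if $X$ is birational to a del Pezzo fibration of degree~$3$;
\item\label{Main3} bounded gonality, if $X$ is not birational to a conic bundle;
\item\label{Main4} bounded genus and gonality, if $X$ is birational neither to a conic bundle nor to a del Pezzo fibration of degree~$3$.
\end{enumerate}
\end{theorem}

Our aim is to simplify the proof of \cite{BCDP}, which is the only one we know of. We keep its starting points: the Sarkisov program and the boundedness of Fano threefolds for \eqref{Main3}--\eqref{Main4}, reflections of conics for \eqref{Main1}, and Bertini involutions for \eqref{Main2}. The proof of \eqref{Main1} is essentially unchanged. The rest differs in three ways.

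First, links over a point are treated in \cite{BCDP} by proving that the exceptional divisors and the fibres of extremal contractions of certain varieties of Fano type form bounded families. This occupies the appendix of that paper, and uses Birkar's theorem for pairs \cite{Birkar}, deformations of canonical singularities, lengths of extremal rays and relative Hilbert schemes. We replace it with Lemma~\ref{Lem:Degree}, which follows from the negativity lemma and the factorisations of $D^3-A^3$ and $D^2-A^2$. Its closest predecessors are \cite[\S5]{BLZ} and \cite[Corollary~3.2]{BY}, where anticanonical systems are compared in order to bound a blown-up centre of codimension two. We bound the surface itself, and so also cover surfaces contracted to points and fibres of del Pezzo fibrations.

Second, we follow one surface along a chain of links and stop as soon as it no longer dominates the base. Only one link then has to be examined. We do not need to group links into blocks, to separate the birationally rigid fibrations from the others, or to use the classification of links between surfaces. The special fibres of the intermediate fibrations, which are delicate to control (see \cite[Question~4.6]{BCDP} and \cite{BirkarLoginov}), cause no trouble. Horizontal and vertical exceptional divisors are also separated, for another purpose, in \cite{LinShinder}.

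Third, bisections of large genus of a cubic fibration are constructed in \cite{BCDP} from Corti's Gorenstein models, a local study of blow-ups at cDV points and an adjunction computation. We choose the curve first, and obtain the bisection as a general rational point of a Weil restriction (Lemma~\ref{Lem:Point}). This is a familiar way to prescribe a residue field; see for instance \cite[\S8]{LiuLorenzini}. It shows that \emph{every} double cover of the base occurs, and the same lemma disposes of del Pezzo fibrations of degree at least $4$.

Curves and surfaces are irreducible throughout. The next remark allows us to change the birational model freely.

\begin{remark}\label{Rem:Invariance}
If $\psi\colon X\rat X'$ is a birational map of normal projective threefolds, then $\CC(X)$ and $\CC(X')$ differ by finitely many elements. Indeed, a birational map contracts finitely many surfaces and sends every other one birationally onto its image. So for $\varphi\in\Bir(X)$, a surface contracted by $\psi\varphi\psi^{-1}$ is birational to one contracted by $\psi^{-1}$, by $\varphi$ or by $\psi$. It remains to recall that the birational class of $\p^1\times C$ determines $C$.
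\end{remark}

\section{Conic bundles}\label{Sec:Conic}

The involutions in the following proof are those of \cite[Lemma~15]{BlancLamy} and \cite[\S2]{BCDP}, written as reflections.

\begin{proposition}\label{Prop:Conic}
If a normal projective threefold $X$ is birational to a conic bundle, the gonality is unbounded on $\CC(X)$.
\end{proposition}

\begin{proof}
By Remark~\ref{Rem:Invariance}, we may assume that $X$ has a dense open subset
\[
Q=\{b(x,x)=0\}\subset U\times\p^2,
\]
where $U$ is a smooth affine surface and $b$ is a symmetric bilinear form on $\OO(U)^3$ with invertible determinant. Let $\Gamma\subset U$ be any curve and let $Q_\Gamma\subset Q$ be the surface above it. By Tsen's theorem, there is a vector $v\in\OO(U)^3$ whose restriction to $\Gamma$ is non-zero and isotropic. In particular $Q_\Gamma$ is birational to $\p^1\times\Gamma$. Adding to $v$ a general constant vector multiplied by a non-zero function that vanishes on $\Gamma$, we get $b(v,v)\ne0$ in $\OO(U)$. The reflection in $v$ then gives a birational involution of $Q$, namely
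\[
[x]\longmapsto[\,b(v,v)\,x-2b(x,v)\,v\,].
\]
At a general point of $Q_\Gamma$ we have $b(v,v)=0$, while $b(x,v)\neq0$ because a smooth conic is not contained in a line. The involution therefore contracts $Q_\Gamma$ onto the section $[v]$ over $\Gamma$, and the smooth projective model $C$ of $\Gamma$ belongs to $\CC(X)$.

Now fix a finite surjective morphism $U\to\mathbb{A}^2$ and a smooth curve $\Lambda\subset\p^2$ of degree $n\ge2$. Choosing $\Gamma$ above $\Lambda$, we obtain a finite morphism $h\colon C\to\Lambda$. Let $f\colon C\to\p^1$ have degree $\gon(C)$. For general $t$, the effective divisors $h_*f^*(t)$ and $h_*f^*(\infty)$ are disjoint, linearly equivalent and of degree $\gon(C)$. Hence $\gon(C)\ge\gon(\Lambda)$, and $\gon(\Lambda)=n-1$ by a classical theorem of M.~Noether.
\end{proof}

All that we need about rational points on del Pezzo fibrations comes from the next theorem. The existence of one point is proved in \cite{GHS}, and density then follows from \cite[Theorem~IV.6.10]{Kollar}.

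\begin{theorem}\label{Thm:Density}
Let $k$ be the function field of a complex curve and let $R$ be a smooth projective geometrically rational variety over $k$. Then $R(k)$ is Zariski dense in $R_{\bar k}$.
\end{theorem}

\begin{lemma}\label{Lem:Point}
Let $k$ be the function field of a complex curve, let $S$ be a del Pezzo surface of degree $d$ over $k$, and let $L/k$ be a field extension of degree $r<d$. Then $S$ has a closed point with residue field $L$ whose blow-up is a del Pezzo surface of degree $d-r$.
\end{lemma}

\begin{proof}
Let $R$ be the Weil restriction of $S_L$ to $k$ \cite[\S7.6]{BLR}. We have $R(k)=S(L)$ and $R_{\bar k}\simeq(S_{\bar k})^r$, a point of $S(L)$ being identified with the $r$-tuple of its conjugates. Thus $R$ is smooth, projective and geometrically rational. Since $r<d$, there is a dense open subset of $(S_{\bar k})^r$ consisting of $r$-tuples of distinct points whose blow-up is a del Pezzo surface \cite[Chapter~8]{Dolgachev}. By Theorem~\ref{Thm:Density}, it contains a point of $S(L)$. The $r$ conjugates of this point are distinct, so its image in $S$ has residue field $L$.
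\end{proof}

We recover a classical fact (compare \cite[Lemma~2.5]{BCDP}).

\begin{corollary}\label{Cor:Degree4}
A del Pezzo fibration of degree $d\ge4$ over a curve $B$ is birational to a conic bundle.
\end{corollary}

\begin{proof}
Starting from the generic fibre, apply Lemma~\ref{Lem:Point} $d-3$ times with $L=k=\C(B)$. The result is a smooth cubic surface, on which the last exceptional curve is a line defined over $k$. The projection from this line is a morphism to $\p^1_k$ whose generic fibre is a smooth conic.
\end{proof}

\section{Background on Sarkisov links}\label{Sec:Sarkisov}

This section contains nothing new. A \emph{Mori fibre space} $X/B$ is a surjective morphism with connected fibres from a projective $\QQ$-factorial terminal threefold $X$ to a normal projective variety $B$ of smaller dimension, such that $\rho(X/B)=1$ and $-K_X$ is ample over $B$. It is a Fano threefold, a del Pezzo fibration or a conic bundle, according as $\dim B$ is $0$, $1$ or $2$. A \emph{birational contraction} is a birational map whose inverse contracts no surface.

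\begin{definition}\label{Def:Link}
Let $X_1/B_1$ and $X_2/B_2$ be Mori fibre spaces, and let $B_i\to Z$ be surjective morphisms with connected fibres to a normal projective variety. A \emph{Sarkisov link} over $Z$ is a birational map $X_1\rat X_2$ over $Z$ of the form
\[
X_1\longleftarrow Y_0\rat Y_1\rat\cdots\rat Y_n\longrightarrow X_2,\qquad n\ge0,
\]
with the following properties.
\begin{enumerate}
\item Each $Y_j$ is projective, $\QQ$-factorial and terminal, and $\rho(Y_j/Z)=2$. Its two extremal rays over $Z$ are called \emph{left} and \emph{right}.
\item Each map $Y_j\rat Y_{j+1}$ is a flip, a flop or an inverse flip, which replaces the right ray of $Y_j$ with the left ray of $Y_{j+1}$.
\item The left ray of $Y_0$ is $K$-negative. Either it defines a divisorial contraction $Y_0\to X_1$ and $B_1=Z$, or $Y_0=X_1$ and it defines the fibration $X_1\to B_1$. The same holds for the right ray of $Y_n$ and $X_2/B_2$.
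\end{enumerate}
\end{definition}

The alternatives in the last condition give the four usual types of links, which we will not need to distinguish.

\begin{theorem}[{\cite[Theorem~3.7]{Corti}; see also \cite{HM,SC,BLZ}}]\label{Thm:Sarkisov}
Sarkisov links and isomorphisms of Mori fibre spaces generate, under composition, all birational maps between Mori fibre spaces.
\end{theorem}

We only use links through their central model \cite{SC}, \cite[Remark~3.10]{BLZ}, whose construction we recall.

\begin{lemma}\label{Lem:Central}
Let $\chi\colon X_1/B_1\rat X_2/B_2$ be a Sarkisov link over $Z$. There are a projective terminal threefold $V$ over $Z$, with $-K_V$ ample over $Z$, and birational contractions $f_i\colon V\rat X_i$ over $Z$ such that $\chi=f_2f_1^{-1}$. If $\dim B_i>\dim Z$, then $f_i$ contracts no surface.
\end{lemma}

\begin{proof}
Let $j$ be the least index such that the right ray of $Y_j$ is not $K$-positive. The left ray of $Y_j$ is $K$-negative, since either $j=0$ or $Y_{j-1}\rat Y_j$ is an inverse flip. If the right ray is also $K$-negative, take $V=Y_j$. Otherwise it defines a flopping contraction $Y_j\to V$. This contraction is small and crepant, so $V$ is terminal, and $-K_V$ is positive on the only remaining ray over $Z$. In both cases $V$ is isomorphic in codimension one to $Y_0$ and to $Y_n$, which gives the assertions about the $f_i$.
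\end{proof}

\section{Bounding the contracted surfaces}\label{Sec:Bound}

A \emph{terminal Fano threefold} is a projective terminal threefold $V$ with $-K_V$ ample. It need not be $\QQ$-factorial or of Picard rank one. These threefolds form a bounded family, by Koll\'ar, Miyaoka, Mori and Takagi. We use their result in the following form.

\begin{theorem}[\cite{KMMT}]\label{Thm:KMMT}
There are integers $m,N\ge1$ such that, on every terminal Fano threefold $V$, the divisor $-mK_V$ is Cartier and very ample, and $(-mK_V)^3\le N$.
\end{theorem}

We fix $m$ and $N$, and put $\delta=\max\{N,9m^2\}$.

\begin{lemma}\label{Lem:Degree}
Let $V$ be a terminal Fano threefold, $X/B$ a Mori fibre space, $f\colon V\rat X$ a birational contraction and $E\subset V$ a surface. Assume that
\begin{enumerate}
\item[(a)] $B$ is a point and $f$ contracts $E$, or
\item[(b)] $B$ is a curve and $f(E)$ lies in a fibre of $X/B$.
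\end{enumerate}
Then $(-mK_V)^2\cdot E\le\delta$. If $E$ is birational to $\p^1\times C$, then $g(C)\le\delta^2$.
\end{lemma}

\begin{proof}
Resolve $f$ by birational morphisms $\alpha\colon W\to V$ and $\gamma\colon W\to X$, with $W$ smooth and projective, and let $\tilde E\subset W$ be the strict transform of $E$. Fix a canonical divisor $K_W$, take $K_V=\alpha_*K_W$ and $K_X=\gamma_*K_W$, and put
\[
A=-\alpha^*K_V,\qquad D=-\gamma^*K_X.
\]
The $\QQ$-divisor $A$ is nef, and $(-mK_V)^2\cdot E=m^2A^2\cdot\tilde E$. Consider
\[
\Delta=D-A=(K_W-\gamma^*K_X)-(K_W-\alpha^*K_V).
\]
As $f$ is a birational contraction, every $\alpha$-exceptional divisor is $\gamma$-exceptional, so $\gamma_*\Delta=0$. Moreover $-\Delta=A+\gamma^*K_X$ is $\gamma$-nef. The negativity lemma \cite[Lemma~3.39]{KM} gives $\Delta\ge0$.

In case (a), the coefficient of $\tilde E$ in $\Delta$ is its discrepancy over $X$. Since $X$ is a terminal Fano threefold, this discrepancy is positive and $mK_X$ is Cartier, so $m\Delta\ge\tilde E$. Both $A$ and $D$ are nef, hence
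\[
D^3\ \ge\ D^3-A^3\ =\ (D^2+D\cdot A+A^2)\cdot\Delta\ \ge\ \tfrac1m\,A^2\cdot\tilde E.
\]
Thus $m^2A^2\cdot\tilde E\le(-mK_X)^3\le N$.

In case (b), let $F$ be a general fibre of $W\to B$. Then $D|_F$ is the pull-back of the anticanonical divisor of a del Pezzo surface, so it is nef and $D^2\cdot F\le9$. Since $\Delta|_F$ is effective,
\[
(D^2-A^2)\cdot F\ =\ (D+A)|_F\cdot\Delta|_F\ \ge\ 0.
\]
As $\tilde E$ is a component of a fibre and $A$ is nef, we get $A^2\cdot\tilde E\le A^2\cdot F\le9$.

In both cases $E$ has degree at most $\delta$ in the embedding given by $|-mK_V|$. A general hyperplane section of $E$ is then an irreducible curve of degree at most $\delta$, hence of geometric genus at most $\delta^2$. If $E$ is birational to $\p^1\times C$, this curve dominates $C$, so $g(C)\le\delta^2$.
\end{proof}

\begin{proposition}\label{Prop:Bound}
Let $X$ be a smooth projective threefold that is not birational to a conic bundle, and let $q=h^0(X,\Omega^1_X)$. All but finitely many $C\in\CC(X)$ satisfy one of the following:
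\begin{enumerate}
\item\label{Bound1} $g(C)\le\max\{\delta^2,q\}$;
\item\label{Bound2} $C$ is a double cover of a curve $Z$ of genus at most $q$, and $X$ is birational to a del Pezzo fibration of degree $3$ over $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'$ be an output of the minimal model program for $X$ \cite{KM}. By Remark~\ref{Rem:Invariance}, we may consider $\CC(X')$ instead of $\CC(X)$. If $K_{X'}$ is nef, every birational self-map of $X'$ is an isomorphism in codimension one \cite[Lemma~3.4]{Hanamura}, and $\CC(X')$ is empty. Otherwise we have a Mori fibre space $X'/B$. By hypothesis, the base of every Mori fibre space birational to $X$ is a point or a curve. We call a surface in such a space \emph{horizontal} if it dominates the base. Over a point, every surface is horizontal.

Let $\varphi\in\Bir(X')$ contract a surface $E$ birational to $\p^1\times C$. If $E$ is not horizontal, it is a component of a fibre of the del Pezzo fibration $X'/B$. All but finitely many fibres are smooth rational surfaces, so this accounts for finitely many curves $C$.

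Assume now that $E$ is horizontal. Decompose $\varphi$ by Theorem~\ref{Thm:Sarkisov} and follow the successive images of $E$. The last one is not a surface, so there is a first step after which the image is not a horizontal surface. This step is a link $X_1/B_1\rat X_2/B_2$ over some $Z$, and the image of $E$ in $X_1$ is a horizontal surface. Take $V,f_1,f_2$ as in Lemma~\ref{Lem:Central}. Since $f_1$ is a birational contraction, $E$ has a strict transform $E_V\subset V$. This surface is birational to $E$ and dominates $Z$, but $f_2(E_V)$ is not a horizontal surface of $X_2/B_2$.

\emph{Suppose that $Z$ is a point.} Then $V$ is a terminal Fano threefold. If $B_2$ is a point, $f_2$ must contract $E_V$. If $B_2$ is a curve, $f_2$ contracts no surface, so $f_2(E_V)$ lies in a fibre. In both cases Lemma~\ref{Lem:Degree} gives $g(C)\le\delta^2$.

\emph{Suppose that $Z$ is a curve.} Then $B_2=Z$, and $g(Z)\le q$ because there is a dominant rational map $X\rat Z$. As $E_V$ dominates $Z$, it must be contracted by $f_2$. Terminal threefold singularities are isolated, so the generic fibres $T$ of $V/Z$ and $S$ of $X_2/Z$ are smooth del Pezzo surfaces over $k=\C(Z)$. The inverse of the birational map $T\rat S$ induced by $f_2$ contracts no curve. This map is therefore a morphism, and so a composition of blow-ups of closed points. The generic fibre of $E_V/Z$ is birational to the exceptional curve $\p^1_L$ of one of these blow-ups, where $L$ is the residue field of the centre. Hence $\C(C)\simeq L$. This blow-up lowers $K^2$ by $[L:k]$, so $C$ is a cover of $Z$ of degree
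\[
[L:k]\ \le\ K_S^2-K_T^2\ \le\ K_S^2-1.
\]
By Corollary~\ref{Cor:Degree4} we have $K_S^2\le3$. So either $C\simeq Z$, which gives \eqref{Bound1}, or $[L:k]=2$ and $K_S^2=3$, which gives \eqref{Bound2}.
\end{proof}

\section{Fibrations into cubic surfaces}\label{Sec:Cubic}

It remains to see that the double covers of Proposition~\ref{Prop:Bound} do occur.

\begin{proposition}\label{Prop:Cubic}
Let $X\to B$ be a del Pezzo fibration of degree $3$, where $X$ is a smooth projective threefold and $B$ is a smooth projective curve. Then every smooth projective curve $C$ with a morphism $C\to B$ of degree $2$ belongs to $\CC(X)$.
\end{proposition}

\begin{proof}
Let $S$ be the generic fibre, and put $k=\C(B)$ and $L=\C(C)$. By Lemma~\ref{Lem:Point}, there is a closed point $p\in S$ with residue field $L$ whose blow-up $\sigma\colon T\to S$ is a del Pezzo surface of degree $1$. The exceptional curve $G$ is isomorphic to $\p^1_L$, and $G^2=-2$.

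The system $|-2K_T|$ makes $T$ a finite double cover of a quadric cone \cite[\S8.8]{Dolgachev}. Let $\beta$ be the covering involution, that is, the Bertini involution; it is defined over $k$. The divisor $G+\beta(G)$ is the pull-back of a non-zero effective divisor on the cone, so it is ample. As $G^2<0$, this forces $\beta(G)\ne G$. Thus $\sigma(\beta(G))$ is a curve on $S$, birational to $\p^1_L$, which $\sigma\beta\sigma^{-1}$ contracts to $p$. Its closure in $X$ is a surface birational to $\p^1\times C$. Viewed as an element of $\Bir(X)$, the involution $\sigma\beta\sigma^{-1}$ maps this surface onto the closure of $p$, which is a curve.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:Main}}]
Assertion \eqref{Main1} follows from Proposition~\ref{Prop:Conic}, since $g(C)\ge\gon(C)-1$.

For \eqref{Main2}, compactify and resolve the fibration without changing its generic fibre. By Remark~\ref{Rem:Invariance}, we may then assume that $X\to B$ is as in Proposition~\ref{Prop:Cubic}. Double covers of $B$ can have arbitrarily many branch points, hence arbitrarily large genus.

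Assertions \eqref{Main3} and \eqref{Main4} follow from Proposition~\ref{Prop:Bound}. The curves in its first case have bounded genus and gonality. Those in its second case have gonality at most $2(q+1)$, and this case does not arise under the hypothesis of \eqref{Main4}.
\end{proof}

\end{document}
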